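\documentclass[twocolumn,aps]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Adaptive Parity Sampling for Near-Optimal Fidelity Estimation of GHZ States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cost of benchmarking an entangled state depends on both the number of shots
and the number of distinct measurement settings. For $N$-qubit
Greenberger-Horne-Zeilinger (GHZ) states, compressed sensing needs $O(\log N)$
settings if the parity signal has a single frequency, while direct fidelity
estimation reaches error $\epsilon$ on any state with $O(\epsilon^{-2})$
settings. We give a two-round protocol that works on any state with
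$O(\epsilon^{-2/3}\log^{4/3}(1/\epsilon))$ product settings, independently of
$N$, and an optimal $O(\epsilon^{-2})$ shots. It uses the bit-flip patterns seen
in the computational basis to choose qubit-dependent parity angles. We prove
that, with polynomially many shots, the optimal number of settings is
$\min\{N,\epsilon^{-2/3}\}$ up to logarithmic factors. Protocols that are
nonadaptive, use only Pauli settings, or use one angle for all qubits need
$\min\{N,\epsilon^{-1}\}$ settings up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Greenberger-Horne-Zeilinger (GHZ) states~\cite{ghz} are a standard test of a
quantum processor. A fidelity above $1/2$ proves genuine multipartite
entanglement, and this threshold has been passed with more than one hundred
qubits~\cite{bigcats}. Each measurement setting in such a test is a separate
circuit to compile and load, so it is natural to ask how few settings determine
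the fidelity to a given error $\epsilon$.

Parity oscillation determines the fidelity of any $N$-qubit state from $N+1$
settings~\cite{toolbox}, and two settings give a lower bound on it~\cite{toth}.
Labib, Nicholaeff, Russo and Zeng~\cite{labib} used compressed sensing to reduce
the count to $O(\log N)$. Their convergence guarantee is for a parity signal
with the single frequency $N$. A noisy state need not have this form, since a
flip of $w$ qubits contributes the frequency $N-2w$. Direct fidelity
estimation~\cite{flammia,dasilva} needs no such assumption and uses
$O(\epsilon^{-2})$ random Pauli settings for every $N$. Barel \emph{et
al.}~\cite{barel} lowered this to $O(1+p^2/\epsilon^2)$ when the preparation is
perfect with probability $1-p$. Random hashing, as used for sparse Pauli
noise~\cite{harper}, gives $O(1/\epsilon)$ by a short argument that we recall in
Section~\ref{sec:window}. We take this last bound as the one to beat. Other
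recent work treats adaptive fidelity intervals~\cite{wang}, the number of
settings in pass/fail verification~\cite{liwu}, and GHZ fidelity estimation with
entangling measurements~\cite{cha,chang}.

Our starting point is the computational-basis measurement, which every parity
oscillation experiment already performs. Besides the GHZ population, it reveals
which bit-flip patterns occur, and hence which frequencies can contaminate the
parity signal. We show that any $K$ patterns can be filtered out with roughly
$\sqrt K$ settings if each qubit has its own angle. So $M$ settings remove the
$M^2$ most likely patterns, and a random shift averages the rest down to an
error of roughly $M^{-3/2}$.

This paper makes two contributions. First, it gives a protocol with roughly
$\epsilon^{-2/3}$ settings that is valid for every state and every $N$. Second,
it proves that the exponent $2/3$ is optimal, and that reaching it requires
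adaptivity, non-Pauli axes and qubit-dependent angles. All results are
analytical.

\section{Preliminaries}

We first fix the measurement model. We then write the parity signal as a
multivariate Fourier series and describe an estimator for its constant term.
Throughout, $N\ge2$ and $\|y\|$ is the distance from $y\in\mathbb R$ to the
nearest integer.

\subsection{Populations, coherences and settings}

A \emph{setting} assigns a measurement axis
$(\sin\vartheta_j\cos\phi_j,\sin\vartheta_j\sin\phi_j,\cos\vartheta_j)$ to each
qubit $j$. A \emph{shot} measures one fresh copy of an unknown state $\rho$ in
one setting. A protocol may be randomized and may choose the setting of each
shot from the outcomes of earlier shots. It is \emph{nonadaptive} if its list of
settings is drawn before any measurement. We write $M$ and $S$ for the maximum
numbers of distinct settings and of shots in a run.

For $x\in\{0,1\}^{N-1}$ with bitwise complement $\bar x$, define
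\begin{align}
 q_x&=\langle x0|\rho|x0\rangle+\langle\bar x1|\rho|\bar x1\rangle,\\
 c_x&=2\langle x0|\rho|\bar x1\rangle .
\end{align}
We call $x$ a \emph{pattern}. A computational-basis shot samples a pattern from
the distribution $q$, and positivity of $\rho$ gives $|c_x|\le q_x$. The
fidelity with the rotated GHZ state
$(|0\rangle^{\otimes N}+e^{i\theta}|1\rangle^{\otimes N})/\sqrt2$ is
\begin{equation}\label{eq:F}
 F_\theta=\tfrac12\left(q_0+\re(e^{i\theta}c_0)\right),
\end{equation}
and the standard fidelity is $F=F_0$.

To track the quality of the state, we consider states with $1-q_0\le\eta$, where
$0\le\eta\le1$, and put
\begin{equation}
 \kappa=2+\eta/\epsilon .
\end{equation}
The choice $\eta=1$ includes all states. A state with $F\ge1-p$ is included when
$\eta=p$.

\subsection{Parity oscillation with qubit-dependent angles}

When all axes lie on the equator, the product of the $N$ outcomes has mean
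\begin{equation}
 \mathcal P(\phi)=\Big\langle\bigotimes_{j=1}^N
 (\cos\phi_jX_j+\sin\phi_jY_j)\Big\rangle .
\end{equation}
The $j$th factor equals
$e^{i\phi_j}|1\rangle\langle0|+e^{-i\phi_j}|0\rangle\langle1|$. Put
$\Phi=\sum_{j=1}^N\phi_j$, and $t_j=-\phi_j/\pi$ for $j<N$. Expanding the
product gives
\begin{equation}\label{eq:signal}
 \mathcal P(\phi)=\re\big(e^{i\Phi}f_c(t)\big),\quad
 f_c(t)=\sum_xc_xe^{2\pi i\,x\cdot t}.
\end{equation}
For any $t$, the last angle $\phi_N$ can be chosen to make $\Phi=0$ or
$\Phi=-\pi/2$. Thus $\re f_c(t)$ and $\im f_c(t)$ cost one setting each.

\subsection{Windowed sampling of the parity signal}\label{sec:window}

Fix a direction $v\in\mathbb R^{N-1}$ and integers $L,r,n\ge1$. Draw a single
uniform shift $t\in[0,1)^{N-1}$. Then repeat the following $n$ times. Draw
$\ell$ as the sum of $r$ independent uniform elements of $\{0,\dots,L-1\}$, take
one shot for $\re f_c(t+\ell v)$ and one for $\im f_c(t+\ell v)$, and combine
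the two parities into a number $\pm1\pm i$. Let $\hat c$ be the average of these
$n$ numbers. This uses $2n$ shots and at most $2rL$ settings.

The associated filter is
\begin{equation}
 W(y)=\E\,e^{2\pi i\ell y}
 =\Big(\frac1L\sum_{j=0}^{L-1}e^{2\pi ijy}\Big)^r .
\end{equation}
Summing the geometric series and using $|\sin\pi y|\ge2\|y\|$ gives
\begin{equation}\label{eq:filter}
 |W(y)|\le\min\{1,(2L\|y\|)^{-r}\}.
\end{equation}
Given $t$, the estimator has variance at most $2/n$ and mean
\begin{equation}\label{eq:mean}
 c_0+\sum_{x\ne0}c_xe^{2\pi i\,x\cdot t}\,W(x\cdot v).
\end{equation}
The functions $e^{2\pi i\,x\cdot t}$ are orthonormal. Hence $\E\hat c=c_0$ for
every $v$, and
\begin{equation}\label{eq:var}
 \E|\hat c-c_0|^2\le\frac2n+\sum_{x\ne0}q_x^2\,|W(x\cdot v)|^2 .
\end{equation}

Hashing is the case where $r=1$ and $v$ is uniform on
$\{0,1/L,\dots,1-1/L\}^{N-1}$. For $x\ne0$, the value $W(x\cdot v)$ is then $1$
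with probability $1/L$ and $0$ otherwise. The sum in Eq.~\eqref{eq:mean} has
expected modulus at most $\eta/L$, so $O(\kappa)$ nonadaptive settings give
error $\epsilon$ with probability $2/3$.

Random shifts~\cite{cranley} and windows along arithmetic
progressions~\cite{hassanieh,chen} are standard tools. Randomized lattice rules
are known to approach the rate $M^{-3/2}$, independently of dimension, in
suitable weighted Korobov spaces~\cite{kritzer}. Here the weights $q_x$ have no
product structure or prescribed decay, and the new step is the choice of $v$.

\section{Results}

We state the two main theorems, then construct the direction $v$, analyze the
protocol, and prove the lower bounds. All implied constants are absolute.

\begin{theorem}\label{thm:upper}
For $0<\epsilon\le1$ there is a two-round protocol with
$S=3\lceil9/\epsilon^2\rceil$ and
\begin{equation}
 M=O\big(\min\{N,\ \kappa^{2/3}\log^{4/3}\kappa\}\big)
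\end{equation}
such that, for every state with $1-q_0\le\eta$, its estimates satisfy
$\max_\theta|\hat F_\theta-F_\theta|\le\epsilon$ with probability at least
$2/3$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $0<\epsilon\le1/120$. Suppose that a protocol estimates $F$ within
$\epsilon$, with probability at least $2/3$, for every state with
$1-q_0\le\eta$. Then
\begin{equation}\label{eq:lowerA}
 M=\Omega\bigg(\frac{\min\{N,\ \kappa^{2/3}/\log^{1/3}\kappa\}}
 {\log(S\kappa)}\bigg).
\end{equation}
If the protocol is nonadaptive, or has $\phi_1=\dots=\phi_N$ in every setting,
or uses only Pauli axes, then
\begin{equation}\label{eq:lowerB}
 M=\Omega\bigg(\frac{\min\{N,\ \kappa/\log^{1/2}\kappa\}}
 {\log(S\kappa)}\bigg).
\end{equation}
\end{theorem}

For $S$ polynomial in $1/\epsilon$, Theorem~\ref{thm:upper} and
Eq.~\eqref{eq:lowerA} match up to powers of $\log(1/\epsilon)$. The shot count
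in Theorem~\ref{thm:upper} is also optimal, because on mixtures of the GHZ
states with $\theta=0$ and $\theta=\pi$ the task is to estimate the bias of a
coin. The median of $O(\log(1/\delta))$ runs has failure probability at most
$\delta$.

\subsection{Choosing the sampling direction}

By Eqs.~\eqref{eq:filter} and~\eqref{eq:var}, we want $x\cdot v$ to be far from
the integers for the likely patterns $x$. For $K$ patterns, a random $v$ and a
union bound give a distance of order $1/K$. We will obtain order $1/\sqrt K$.

\subsubsection{Families with few linear dependencies}

The first lemma is a plank theorem on the torus. Its proof adapts the extremal
argument of Bang~\cite{bang}. As in Ball's plank theorem~\cite{ball}, the
vectors are rescaled first, here with the scaling of Barthe and
Forster~\cite{barthe,forster}.

\begin{lemma}\label{lem:plank}
Suppose that $a_1,\dots,a_K\in\mathbb Z^D$ can be partitioned into at most $k$
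linearly independent subfamilies. For any real $\beta_1,\dots,\beta_K$ there is
$z\in\mathbb R^D$ with $\|a_j\cdot z+\beta_j\|\ge1/(2k)$ for all $j$.
\end{lemma}

\begin{proof}
Fix $0<\tau<1/k$. For $s\in[0,\infty)^K$ let
$Q(s)=\sum_je^{s_j}a_ja_j^{T}$, viewed as a positive definite operator on the
span of the $a_j$. By the Cauchy-Binet formula,
\[
 \det Q(s)=\sum_B\gamma_B\exp\Big(\sum_{j\in B}s_j\Big),
\]
where $B$ runs over the bases contained in the family and $\gamma_B>0$. One of
the independent subfamilies carries at least a fraction $1/k$ of $\sum_js_j$,
and it extends to a basis. Hence
$\ln\det Q(s)\ge\frac1k\sum_js_j+\min_B\ln\gamma_B$.

It follows that $\ln\det Q(s)-\tau\sum_js_j$ attains a minimum on
$[0,\infty)^K$. All partial derivatives are nonnegative there. With
$w_j=e^{s_j}$ and $Q=Q(s)$ at this point, we get
\begin{equation}
 \tau_j:=w_j\,a_j^TQ^{-1}a_j\ge\tau\quad\text{for all }j .
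\end{equation}

Now let $z$ minimize the continuous periodic function
\[
 \Psi(z)=\sum_jw_j\,\|a_j\cdot z+\beta_j-\tfrac12\|^2 .
\]
Let $\delta_j\in[-\frac12,\frac12]$ be congruent to
$a_j\cdot z+\beta_j-\frac12$ modulo $1$. For every $h$,
\[
 \sum_jw_j(\delta_j+a_j\cdot h)^2\ge\Psi(z+h)\ge\Psi(z),
\]
with equality at $h=0$. Therefore $\sum_jw_j\delta_ja_j=0$.

Fix an index $l$ and a sign $\omega$ with $\omega\delta_l=|\delta_l|$. The last
display remains true if $\delta_l$ is replaced by $\delta_l-\omega$. Expanding
it and subtracting $\Psi(z)$ gives
\[
 h^TQh+w_l\big(1-2|\delta_l|-2\omega\,a_l\cdot h\big)\ge0 .
\]
Take $h=\omega w_lQ^{-1}a_l$, so that $h^TQh=w_l\tau_l$ and
$\omega\,a_l\cdot h=\tau_l$. Then $1-2|\delta_l|\ge\tau_l$, and
\[
 \|a_l\cdot z+\beta_l\|=\tfrac12-|\delta_l|\ge\tau/2 .
\]
Finally let $\tau\to1/k$ and use compactness of $\mathbb R^D/\mathbb Z^D$.
\end{proof}

\subsubsection{Arbitrary families of patterns}

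A general family splits into a part of low rank and a part to which
Lemma~\ref{lem:plank} applies. The low-rank part can be handled directly because
patterns have entries $0$ and $1$. For later use, we also arrange that $v$
belongs to a short list drawn without knowledge of the family.

We use two standard facts. By the Rado-Horn theorem~\cite{horn,edmonds}, a
finite family of vectors can be partitioned into at most $m$ linearly
independent subfamilies if and only if every subfamily $J$ has
$|J|\le m\rank J$. By the Schwartz-Zippel lemma~\cite{schwartz}, a nonzero
polynomial of degree $g$ vanishes with probability at most $g/H$ when its
variables are independent and uniform on $\{1,\dots,H\}$. All ranks are over
$\mathbb R$.

Let $m\ge2$ and $1\le D\le m^3$ be integers, and put $R=512m^7$. Let $G$ be a
$D\times4m$ matrix with independent uniform entries in $\{1,\dots,16m^2\}$.
Define $\mathcal V_G$ as the set of vectors
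\begin{equation}\label{eq:list}
 v=\frac{\mathbf 1_T}{4m}+Gz,
\end{equation}
where $\mathbf 1_T$ is the indicator of a set $T$ of at most $2m$ coordinates
and $z\in\{0,1/R,\dots,1-1/R\}^{4m}$. Since $D+1\le m^4$ and $R\le m^{16}$,
\begin{equation}\label{eq:count}
 |\mathcal V_G|\le(D+1)^{2m}R^{4m}\le m^{72m}.
\end{equation}

\begin{lemma}\label{lem:sqrt}
Let $\mathcal X$ be a set of at most $2m^2$ nonzero vectors in $\{0,1\}^D$. With
probability at least $1/2$ over $G$, some $v\in\mathcal V_G$ has
$\|x\cdot v\|\ge1/(8m)$ for all $x\in\mathcal X$.
\end{lemma}

\begin{proof}
Choose $\mathcal Y\subseteq\mathcal X$ to maximize
$|\mathcal Y|-m\rank\mathcal Y$. Comparison with the empty set gives
$\rank\mathcal Y\le2m$. Let $T$ index a basis of the columns of the matrix whose
rows are $\mathcal Y$. Then $|T|\le2m$, and a row that vanished on $T$ would
vanish everywhere. Hence
\begin{equation}\label{eq:dense}
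 \frac1{4m}\le\frac{x\cdot\mathbf 1_T}{4m}\le\frac12
 \quad\text{for }x\in\mathcal Y .
\end{equation}

For $J\subseteq\mathcal X\setminus\mathcal Y$, maximality gives
\[
 |J|\le m\big(\rank(\mathcal Y\cup J)-\rank\mathcal Y\big).
\]
By Rado-Horn in the quotient by the span of $\mathcal Y$, the set
$\mathcal X\setminus\mathcal Y$ splits into at most $m$ sets that are
independent in this quotient. Cut these into pieces of size at most $2m$. This
takes at most $m+2m^2/(2m)=2m$ pieces.

Fix a basis $B\subseteq\mathcal Y$ of the span of $\mathcal Y$. For each piece
$I$, the set $B\cup I$ is independent and has some size $g\le4m$. Multiply the
matrix with rows $B\cup I$ by the first $g$ columns of $G$. The determinant is a
nonzero polynomial of degree $g$ in the entries of $G$, so it vanishes with
probability at most $1/(4m)$. Thus, with probability at least $1/2$, the vectors
$G^Tx$ with $x\in B\cup I$ are independent for every piece $I$. Assume that this
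holds.

The subspace $U=\{z:x^TGz=0\text{ for all }x\in\mathcal Y\}$ has a basis of
integer vectors. In this basis the forms $z\mapsto x^TGz$ on $U$ have integer
coefficients. The forms of one piece are independent on $U$, since a combination
that vanishes on $U$ lies in the span of the vectors $G^Tx$ with $x\in B$. Apply
Lemma~\ref{lem:plank} with $k=2m$ and offsets $x\cdot\mathbf 1_T/(4m)$, or take
$z=0$ if there are no pieces. We obtain $z\in U$ for which the
vector~\eqref{eq:list} has $\|x\cdot v\|\ge1/(4m)$ on
$\mathcal X\setminus\mathcal Y$. The same bound holds on $\mathcal Y$ by
Eq.~\eqref{eq:dense}.

Reducing $z$ modulo $1$ changes each $x\cdot v$ by an integer. Rounding its
entries down to multiples of $1/R$ then changes $x\cdot v$ by at most
$D\cdot16m^2\cdot4m/R\le1/(8m)$.
\end{proof}

\subsubsection{Controlling the unlikely patterns}

Filtering the $m^2$ most likely patterns could still leave a contribution of
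order $m^{-2}$ in Eq.~\eqref{eq:var}. To gain another factor of $m$, the same
$v$ must filter most of the remaining patterns. This follows from
Eq.~\eqref{eq:count} by the Occam's razor argument of learning
theory~\cite{occam}.

\begin{lemma}\label{lem:tail}
For every probability distribution $p$ on nonzero patterns and every integer
$m\ge2$, there is $v\in\mathbb R^{N-1}$ with
\begin{equation}\label{eq:tail}
 \sum_{x:\ \|x\cdot v\|<1/(8m)}p_x^2\le\frac{75\ln m}{m^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\{x:p_x\ge m^{-3}\}$. Patterns outside $A$ contribute at most $m^{-3}$
for any $v$, so we may assume that $A$ is nonempty. Select one nonzero
coordinate of each $x\in A$. This gives $D\le m^3$ coordinates, and we take $v$
to vanish on all others. Every $x\in A$ has a nonzero restriction to these
coordinates.

Say that $v$ \emph{misses} $x$ if $x\in A$ and $\|x\cdot v\|<1/(8m)$. Draw $m^2$
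independent samples from $p$, and independently draw $G$. Let $\mathcal X$
consist of the restrictions of the samples that lie in $A$ and of all patterns
with $p_x\ge m^{-2}$. Then $|\mathcal X|\le2m^2$. By Lemma~\ref{lem:sqrt}, with
probability at least $1/2$ some $v\in\mathcal V_G$ misses no sample and no
pattern with $p_x\ge m^{-2}$.

Now fix $G$. If the patterns missed by a given $v$ have total probability above
$73\ln m/m$, then $v$ misses no sample with probability at most
$e^{-73m\ln m}$. By Eq.~\eqref{eq:count}, the probability that this happens for
some $v\in\mathcal V_G$ is at most $m^{-m}\le1/4$.

So with probability at least $1/4$ there is $v\in\mathcal V_G$ whose missed
patterns each have $p_x<m^{-2}$ and together have probability at most
$73\ln m/m$. For this $v$, the sum in Eq.~\eqref{eq:tail} is at most
$(73\ln m+1)/m^3\le75\ln m/m^3$.
\end{proof}

\subsection{The two-round protocol}

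\subsubsection{Procedure}

Put $n=\lceil9/\epsilon^2\rceil$.
\begin{enumerate}
\item \textbf{Pattern sampling}: Take $n$ computational-basis shots. Let
$\hat q$ be the empirical distribution of patterns and $\hat\eta=1-\hat q_0$.
\item \textbf{Filter design}: If $n\hat\eta^2\le1$, take $L=r=1$ and $v=0$.
Otherwise let $m\ge2$ be the least integer with $m^3\ge77n\hat\eta^2\ln m$. Take
$v$ from Lemma~\ref{lem:tail} for $p_x=\hat q_x/\hat\eta$, $x\neq0$, and set
$L=8m$ and $r=\lceil\frac32\log_2m\rceil$.
\item \textbf{Parity sampling}: Obtain $\hat c$ as in Section~\ref{sec:window}
and report $\hat F_\theta=\frac12(\hat q_0+\re(e^{i\theta}\hat c))$.
\end{enumerate}
These steps do not use $\eta$, and each $\hat F_\theta$ is unbiased. A GHZ state
with only dephasing and a phase offset has $\hat\eta=0$ and takes three
settings.

\subsubsection{Accuracy and number of settings}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
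We first check that
\begin{equation}\label{eq:design}
 \sum_{x\ne0}\hat q_x^2\,|W(x\cdot v)|^2\le1/n .
\end{equation}
If $n\hat\eta^2\le1$, the sum is at most $\hat\eta^2\le1/n$. Otherwise,
Eq.~\eqref{eq:filter} gives $|W(x\cdot v)|^2\le4^{-r}\le m^{-3}$ whenever
$\|x\cdot v\|\ge1/(8m)$. By Lemma~\ref{lem:tail}, the sum is at most
$\hat\eta^2(75\ln m+1)/m^3\le1/n$.

Next use $q_x^2\le2\hat q_x^2+2(q_x-\hat q_x)^2$ and
$\E\sum_x(q_x-\hat q_x)^2\le1/n$. Applying Eq.~\eqref{eq:var} conditionally on
the first round and averaging gives $\E|\hat c-c_0|^2\le6/n$. Also
$\E(\hat q_0-q_0)^2\le1/(4n)$. By Eq.~\eqref{eq:F},
\begin{equation}
 \Big(\E\max_\theta|\hat F_\theta-F_\theta|^2\Big)^{1/2}
 \le\frac{1/2+\sqrt6}{2\sqrt n}\le\frac\epsilon2 .
\end{equation}
The error therefore exceeds $\epsilon$ with probability at most $1/4$.

To bound the number of settings in every run, abort after the first round if
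$\hat\eta>12\eta$. By Markov's inequality this has probability at most $1/12$,
so the total failure probability is at most $1/3$. In the remaining runs
$n\hat\eta^2=O(\kappa^2)$, so $m=O(\kappa^{2/3}\log^{1/3}\kappa)$. The number of
settings is at most $1+2rL=O(\kappa^{2/3}\log^{4/3}\kappa)$.

If $rL>N$, use $v=(1,\dots,1)/N$, $L=N$ and $r=1$ instead. Then $W(x\cdot v)=0$
for all $x\ne0$, so Eq.~\eqref{eq:design} holds with at most $2N+1$ settings.
\end{proof}

Sparse states admit a further bound. Suppose that only $s$ patterns have
$q_x>0$. Restrict the observed nonzero patterns to at most $s$ coordinates as
above, and apply Lemma~\ref{lem:sqrt} with $m=\max\{2,\lceil\sqrt s\,\rceil\}$.
With $L=8m$ and $r=\lceil\frac12\log_2n\rceil$, Eq.~\eqref{eq:design} holds. So
$O(\sqrt s\log(2/\epsilon))$ settings suffice. For comparison, the compressed
sensing bound quoted in Ref.~\cite{labib} for $s$ frequencies is
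$O(s\log^2s\log N)$.

\subsection{Lower bounds on the number of settings}

We now prove Theorem~\ref{thm:lower}. We use a Gaussian prior, a standard way to
handle adaptive linear measurements~\cite{ibc}. Let $d$ be a power of two with
$2\le d\le N$, to be chosen later, and put $\nu=1/(50Sd)$. We will derive a
contradiction from
\begin{equation}\label{eq:assume}
 M\log_2(1+d/\nu^2)\le d/10 .
\end{equation}
Note that this inequality implies $M\le d/10$.

\subsubsection{A random family of states}

Let $\Lambda$ be a set of at most $K$ nonzero patterns. Put $q_x=\eta/(2K)$ for
$x\in\Lambda$, and give the remaining probability $q_0\ge1/2$ to the zero
pattern. For $x\in\Lambda\cup\{0\}$, let $\rho_c$ have the block
\[
 \frac12\begin{pmatrix}q_x&c_x\\ \bar c_x&q_x\end{pmatrix}
\]
on $|x0\rangle,|\bar x1\rangle$, and let all other entries vanish. If
$|c_x|\le q_x$ for all $x$, this is a state with $1-q_0\le\eta$.

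Let $c_0$ be a real centered Gaussian with standard deviation $1/20$. For
$x\in\Lambda$, let $\re c_x$ and $\im c_x$ be centered Gaussians with variance
\begin{equation}
 \sigma^2=\frac{\eta^2}{8K^2\ln(100K)},
\end{equation}
all independent. Then $\Pr(|c_x|>q_x)=1/(100K)$ for $x\in\Lambda$, and
$\Pr(|c_0|>1/2)\le1/100$. So $\rho_c$ is a state with probability at least
$0.98$.

Only the diagonal and antidiagonal of $\rho_c$ are nonzero. In any setting, the
outcome $o\in\{\pm1\}^N$ therefore has probability
\begin{equation}\label{eq:outcome}
 \pi(o)+2^{-N}\,\mathcal P_c(\phi)\prod_jo_j\sin\vartheta_j ,
\end{equation}
where $\pi(o)$ does not depend on $c$ and $\mathcal P_c$ is given by
Eq.~\eqref{eq:signal}. As $c$ ranges over all complex vectors with
$|c_x|\le q_x$, the number $\mathcal P_c(\phi)$ takes every value in $[-1,1]$.
So Eq.~\eqref{eq:outcome} is a distribution for each such value. Changing the
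value by $\Delta$ changes this distribution by at most $|\Delta|/2$ in total
variation.

\subsubsection{Reduction to Gaussian observations}

Run the protocol in the following modified experiment, which is defined for
every $c$. When its $\mu$th setting is first used, draw
$y_\mu=\mathcal P_c(\phi^\mu)+\nu g_\mu$, where the $g_\mu$ are independent
standard Gaussians. Generate all shots in that setting from
Eq.~\eqref{eq:outcome}, with $y_\mu$ clipped to $[-1,1]$ in place of
$\mathcal P_c(\phi^\mu)$.

If $\rho_c$ is a state, the true and modified experiments can be coupled shot by
shot. They differ with probability at most
$\frac12S\nu\,\E\max_\mu|g_\mu|\le\frac12S\nu M\le0.01$. In the modified
experiment, the output is thus within $\epsilon$ of $(q_0+c_0)/2$ with
probability at least
\begin{equation}\label{eq:success}
 0.98\,(2/3-0.01)>0.6 .
\end{equation}

Condition on the whole transcript, including the $y_\mu$ and the protocol's
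randomness. The outcomes and the choices of settings depend on $c$ only through
values $y_\mu$ already drawn. Hence the likelihood of $c$ is proportional to
$\prod_\mu\exp[-(y_\mu-\mathcal P_c(\phi^\mu))^2/(2\nu^2)]$, even for an
adaptive protocol. The posterior is Gaussian, and its inverse covariance is the
quadratic form
\[
 \mathcal Q(u)=400u_0^2+\frac1{\sigma^2}\sum_{x\in\Lambda}|u_x|^2
 +\frac1{\nu^2}\sum_\mu\mathcal P_u(\phi^\mu)^2 .
\]
The posterior variance of $c_0$ is $\max_{u\neq0}u_0^2/\mathcal Q(u)$.

Let $t^\mu$ correspond to $\phi^\mu$ as in Eq.~\eqref{eq:signal}. Call a vector
$u$ supported on $\Lambda\cup\{0\}$ \emph{$\lambda$-hidden} if
\begin{equation}\label{eq:hidden}
 u_0=1,\quad\sum_{x\in\Lambda}|u_x|^2\le\lambda,\quad
 \sum_\mu|f_u(t^\mu)|^2\le\nu^2 .
\end{equation}
Such a vector has $\mathcal Q(u)\le401+\lambda/\sigma^2$. Suppose that
\begin{equation}\label{eq:size}
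 256\,\lambda K^2\ln(100K)\le(\eta/\epsilon)^2 .
\end{equation}
Since $\epsilon\le1/120$, we get
$\epsilon^2\mathcal Q(u)\le\frac1{32}+\frac1{32}$. The posterior standard
deviation of $c_0$ is then at least $4\epsilon$. Success requires $c_0$ to lie in
an interval of length $4\epsilon$ determined by the transcript, and this has
posterior probability at most $1/\sqrt{2\pi}<0.4$.

Consequently, if Eq.~\eqref{eq:size} holds and a $\lambda$-hidden vector exists
with probability at least $0.9$, the success probability is at most $0.5$. This
contradicts Eq.~\eqref{eq:success}.

\subsubsection{Constructing hidden vectors}

For $1\le a<b\le d$, let $x^{ab}$ be the pattern whose ones are at positions
$a,\dots,b-1$. Pad the list of settings to length $M$ if necessary. Define
$\zeta_a\in\mathbb C^M$ by $\zeta_{a\mu}=\exp(-2\pi i\sum_{j<a}t_j^\mu)$, so
that
\[
 e^{2\pi i\,x^{ab}\cdot t^\mu}=\zeta_{a\mu}\overline{\zeta_{b\mu}} .
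\]
Put $\Gamma_b=\nu^2I+\sum_{a<b}\zeta_a\zeta_a^\dagger$ and
$h_b=\zeta_b^\dagger\Gamma_b^{-1}\zeta_b$. We bound the $h_b$ by the determinant
argument familiar from online regression~\cite{abbasi}. The identity
$\det\Gamma_{b+1}=(1+h_b)\det\Gamma_b$ and the arithmetic-geometric mean
inequality for the eigenvalues give
\[
 \prod_{b=1}^d(1+h_b)=\frac{\det\Gamma_{d+1}}{\nu^{2M}}
 \le(1+d/\nu^2)^M\le2^{d/10}.
\]
So at least $0.9d$ indices $b$ have $h_b\le1$. Call them \emph{good}.

For a good $b$, let $\alpha_{ab}=\zeta_a^\dagger\Gamma_b^{-1}\zeta_b$ and
$e_b=\nu\Gamma_b^{-1}\zeta_b$. The definition of $\Gamma_b$ gives
\[
 \zeta_b=\sum_{a<b}\alpha_{ab}\zeta_a+\nu e_b,\qquad
 \sum_{a<b}|\alpha_{ab}|^2+e_b^\dagger e_b=h_b .
\]
Let $u^{(b)}$ have entry $1$ at the zero pattern, entry $-\alpha_{ab}$ at
$x^{ab}$ for $a<b$, and no other nonzero entries. Then
$f_{u^{(b)}}(t^\mu)=\nu\,\overline{\zeta_{b\mu}}\,e_{b\mu}$. Hence $u^{(b)}$ is
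$1$-hidden whenever $\Lambda$ contains these patterns.

\emph{General protocols.} Let $\Lambda$ consist of all the $x^{ab}$, with
$K=d^2$, and average $u^{(b)}$ over the good $b$. The first and third conditions
in Eq.~\eqref{eq:hidden} are preserved by convexity. Apart from the zero
pattern, the vectors have disjoint supports. So the average is $\lambda$-hidden
with $\lambda=2/d$.

\emph{Nonadaptive protocols.} Draw $b$ uniformly from $\{1,\dots,d\}$ and include
it in the transcript. Take $\Lambda=\{x^{ab}:a<b\}$, $K=d$ and $\lambda=1$. The
list of settings is independent of $b$, so $b$ is good for this list with
probability at least $0.9$.

\emph{Equal angles.} Take $\Lambda=\{x^{ad}:a<d\}$, $K=d$ and $\lambda=1$. Here
$x\cdot t^\mu$ depends only on the number of ones in $x$. For any good $b$,
moving the patterns of $u^{(b)}$ to the right by $d-b$ positions gives a
$1$-hidden vector.

\emph{Pauli axes.} Let $\Lambda$ consist of the nonzero patterns supported on the
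first $\log_2d$ positions, with $K=d$ and $\lambda=1$. Assign $\phi_j=0$ to a $Z$
axis, so that all $t^\mu_j\in\{0,\frac12\}$ modulo $1$. The settings visit at
most $d/10$ points of $\{0,\frac12\}^{\log_2d}$. Let $u$ be the Walsh
coefficients of the indicator of the unvisited points, normalized so that
$u_0=1$. Then $f_u(t^\mu)=0$ for all $\mu$, and Parseval's identity gives
$\sum_x|u_x|^2\le10/9$. So $u$ is $1$-hidden.

For general protocols, Eq.~\eqref{eq:size} reads
$512d^3\ln(100d^2)\le(\eta/\epsilon)^2$. In the other three cases it reads
$256d^2\ln(100d)\le(\eta/\epsilon)^2$. If $d=2$ violates the relevant condition,
then $\kappa$ is bounded, and the theorem follows from $M\ge1$. Otherwise let $d$
be the largest power of two, at most $N$, that satisfies it. Then $d\le\kappa$,
and $d$ is at least a constant times the numerator of Eq.~\eqref{eq:lowerA} or
Eq.~\eqref{eq:lowerB}, respectively. We have shown that Eq.~\eqref{eq:assume}
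fails, so
\[
 M>\frac{d}{10\log_2(1+2500S^2d^3)}
 =\Omega\Big(\frac d{\log(S\kappa)}\Big).
\]
This proves Theorem~\ref{thm:lower}.\hfill$\square$

\subsubsection{Dependence on the number of shots}

The dependence on $S$ cannot be removed altogether. A rescaled Chebyshev
polynomial $C$ of degree $O(\sqrt N\log(1/\epsilon))$ has $C(0)=1$ and
$|C|\le\epsilon$ on $[1/N,1]$, as in the polynomial approximation of the OR
function~\cite{nisan}. Write $C(\sin2\pi y)=\sum_\ell w_\ell e^{2\pi i\ell y}$
and take $v=(1,\dots,1)/(4N)$. For $x\ne0$ we have
$\sin(2\pi\,x\cdot v)\in[1/N,1]$, so $\sum_\ell w_\ell f_c(\ell v)$ is within
$\epsilon$ of $c_0$. With unlimited shots, $O(\sqrt N\log(1/\epsilon))$ settings
therefore suffice. For $\eta=1$ and $N\approx\epsilon^{-2/3}$, this is far below
the numerator of Eq.~\eqref{eq:lowerA}.

\section{Conclusion}

With polynomially many shots, estimating the GHZ fidelity to error $\epsilon$
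takes $\min\{N,(2+\eta/\epsilon)^{2/3}\}$ product settings up to logarithmic
factors, where $\eta$ bounds the population outside the two GHZ components. The
upper bound removes both the sparsity assumption and the growth with $N$ of the
compressed sensing protocol. It also improves polynomially on direct fidelity
estimation and on hashing, with the same order of shots.

These results concern measurement cost, and the constants in the proofs are
large. The proof of Lemma~\ref{lem:tail} finds $v$ by drawing $G$ and searching
$\mathcal V_G$. Each draw succeeds with probability at least $1/4$, but the list
has up to $e^{O(m\log m)}$ entries. We do not know a polynomial-time
construction. Any candidate $v$ can, however, be tested against
Eq.~\eqref{eq:design} on the first-round data, and every $v$ that passes has the
same accuracy guarantee. An efficient construction, the exact logarithmic
factors, and the optimal exponent for other stabilizer states remain open.

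\end{document}
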